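\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QB}{\mathscr{Q}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ch}{{\bf c}}
\newcommand{\ps}{{\bf s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lrarw}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

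\begin{document}

\title[Retracts and proper images of quasi-balanced domains]{On retracts, proper images and the Wolff--Denjoy alternative for quasi-balanced domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded taut quasi-balanced domain in $\C^n$. We prove that a holomorphic self-map of $D$ either has a fixed point or has compactly divergent iterates, and that its fixed-point set is connected. For the symmetrized polydisc, this answers a question of Chandel, Chatterjee and Sur. Both assertions follow from a structure theorem: every holomorphic retract of $D$, and every complex manifold that is a proper holomorphic image of $D$, is biholomorphic to a bounded taut quasi-balanced domain, by a map that linearizes any given compact group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{S:intro}

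By the classical theorem of Wolff and Denjoy, a holomorphic self-map of the open unit disc $\D$ either has a fixed point, or its iterates converge to a point of $\partial\D$. In several variables convergence to a single point fails already for the bidisc, but a part of the statement makes sense on any complex manifold. Following \cite{CCS}, we say that a complex manifold has the {\em weak Wolff--Denjoy property} if the iterates of each of its fixed-point free holomorphic self-maps are compactly divergent.
\smallskip

Bounded convex domains have this property; see \cite[Theorem~2.4.20]{AbateBook} and \cite{KS}. So do taut acyclic manifolds of dimension at most two, by a theorem of Abate \cite{Abate91}, and contractible strongly pseudoconvex domains with $\mathcal{C}^3$ boundary, by a theorem of Huang \cite{Huang}. Abate conjectured that all taut acyclic manifolds have it, and this was disproved by Abate--Heinzner \cite{AH}. Topology alone, therefore, does not decide the matter. In this article we establish the property for a classical family of domains, with no assumption of convexity or of boundary smoothness. Let us first define this family.
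\smallskip

Given a tuple $p=(p_1,\dots,p_n)$ of positive integers, we write
\[
 t\bullet z\,:=\,(t^{p_1}z_1,\dots,t^{p_n}z_n), \qquad t\in\C,\ z\in\C^n.
\]
A domain $D\subset\C^n$ is called {\em $p$-balanced} if $t\bullet z\in D$ whenever $z\in D$ and $|t|\leq 1$. It is {\em quasi-balanced} if it is $p$-balanced for some $p$, and {\em balanced} if one can take $p=(1,\dots,1)$. We denote by $\QB$ the class of bounded taut quasi-balanced domains of all dimensions; a point counts as the member of $\QB$ of dimension $0$. For these domains tautness means that the Minkowski function is continuous and plurisubharmonic (see Lemma~\ref{L:gauge}).
\smallskip

An important member of $\QB$ is the {\em symmetrized polydisc} $\G_n$, the image of $\D^n$ under the map given by the elementary symmetric polynomials. It is $(1,2,\dots,n)$-balanced. Other members that arise in $\mu$-synthesis are the tetrablock and the pentablock. Recently, Chandel--Chatterjee--Sur \cite{CCS} proved the weak Wolff--Denjoy property for $\G_2$, $\G_3$, the tetrablock and the pentablock. Their proof combines Abate's two-dimensional theorem with the explicit form of the automorphism groups, and is confined to dimension at most three. They pose the case of $\G_n$ as an open problem \cite[Section~1]{CCS}. Our first main result settles it, along with the case of every other domain in $\QB$.

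\begin{theorem}\label{T:WD}
Let $D\in\QB$ and let $f$ be a holomorphic self-map of $D$. Then exactly one of the following holds:
\begin{itemize}
\item[$a)$] the sequence $\{f^k\}$ of iterates of $f$ is compactly divergent;
\item[$b)$] the set $\Fix(f)$ of fixed points of $f$ is a non-empty closed complex submanifold of $D$ that is biholomorphic to a member of $\QB$. In particular, it is connected and contractible.
\end{itemize}
Consequently, $\G_n$ has the weak Wolff--Denjoy property for every $n$.
\end{theorem}

\begin{remark}
A non-empty fixed-point set is known to be a holomorphic retract when the domain is bounded and convex \cite{Vigue}, and when it is $\G_2$ or the tetrablock \cite{CCS}. This stronger conclusion is false in $\QB$. Take $D=\{(z,w)\in\D^2:|zw|<1/9\}$ and $f(z,w)=(w,z)$. A holomorphic retraction onto $\Fix(f)$ would have the form $(g,g)$, with $|g|<1/3$ and $g(t,t)=t$. The two partial derivatives of $g$ at the origin would then add up to $1$. But the Schwarz lemma, applied on the coordinate axes, bounds each of them by $1/3$.
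\end{remark}

Since fixed-point sets stay within the class $\QB$, Theorem~\ref{T:WD} can be applied repeatedly. This gives the counterpart of a theorem of Abate--Vigu\'e \cite{AV} on convex domains.

\begin{corollary}\label{C:commuting}
Let $D\in\QB$ and let $\mathcal{F}$ be a commuting family of holomorphic self-maps of $D$, each of which has a fixed point. Then the set of common fixed points of $\mathcal{F}$ is non-empty and is biholomorphic to a member of $\QB$.
\end{corollary}

If the iterates of $f$ are not compactly divergent, then $f$ generates a compact group of automorphisms of a certain holomorphic retract $M$ of $D$ (see Result~\ref{R:abate}). The difficulty in proving Theorem~\ref{T:WD} is that very little is known about $M$. Retracts of bounded balanced pseudoconvex domains that {\bf pass through the origin} are graphs over linear subspaces, as shown by Balakumar--Mammen \cite{BM}; see also Janardhanan \cite{Jan}. However, $M$ need not contain the origin, and in general no automorphism of $D$ moves it there. Our second main result determines all retracts up to biholomorphism. It deals with proper holomorphic images at the same time.

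\begin{theorem}\label{T:structure}
Let $D\in\QB$, let $M$ be a connected complex manifold and let $\pi:D\lrarw M$ be holomorphic. Assume that there is a closed analytic subset $Z$ of $D$ such that $\pi|_Z:Z\lrarw M$ is proper and surjective. Let $K$ be a compact subgroup of $\Aut(M)$. Then there exist a tuple $q$ of positive integers, a $q$-balanced domain $\Omega\in\QB$ and a biholomorphism $\Theta:M\lrarw\Omega$ such that, for each $\gamma\in K$, the map $\Theta\circ\gamma\circ\Theta^{-1}$ is linear and commutes with the circle action of weight $q$. In particular, $K$ has a fixed point in $M$.
\end{theorem}

The hypothesis holds with $Z=M$ when $\pi$ is a holomorphic retraction onto $M$, and with $Z=D$ when $\pi$ is proper and surjective. In both cases there is a converse.

\begin{corollary}\label{C:three}
For a connected complex manifold $M$, the following are equivalent:
\begin{itemize}
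\item[$a)$] $M$ is biholomorphic to a holomorphic retract of a bounded taut balanced domain;
\item[$b)$] $M$ is the image of a bounded taut balanced domain under a proper holomorphic map;
\item[$c)$] $M$ is biholomorphic to a member of $\QB$.
\end{itemize}
\end{corollary}

\begin{remark}
Earlier descriptions of proper images concern special domains. Rudin \cite{Rudin} showed, under a boundary regularity assumption, that the proper images of the unit ball in $\C^n$, $n\geq2$, are its quotients by finite reflection groups; these are quasi-balanced. Giannotti--Spiro \cite{GS} treated pseudoellipsoids. In Theorem~\ref{T:structure}, the map $\pi$ need not be the quotient map of a group. Properness cannot be dropped, since every connected complex manifold is the image of a polydisc under a locally biholomorphic map with finite fibres \cite{FS}. Nor can the weights be dispensed with in Corollary~\ref{C:three}. Indeed, every automorphism of $\G_2$ is induced by one of $\D$ \cite{EZ}, so every circle in $\Aut(\G_2)$ is conjugate to the one of weight $(1,2)$. Hence $\G_2$ is not biholomorphic to a balanced domain.
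\end{remark}

The proof of Theorem~\ref{T:structure} has to produce a circle action on $M$, although $\pi$ is not assumed to respect the one on $D$. Here is an outline.
\begin{itemize}[leftmargin=14pt]
\item We push the Euler vector field of $D$ forward by $\pi$, and average it over the fibres of $\pi|_Z$ and over $K$. We show that the flow $\Phi_s$ of the resulting field exists for all complex times $s$ with $\re s\geq 0$. For retractions, the idea of projecting complete vector fields is the {\em projection principle} of Stach\'o \cite{Stacho} and Kaup \cite{Kaup}. When $\pi|_Z$ has several sheets there are no obvious self-maps of $M$ with which to approximate the flow. So we apply a product formula, in the manner of Chernoff \cite{Chernoff}, to linear operators on $H^\infty(M)$, and recover maps by placing $M$ in a symmetric product of $D$.
\smallskip

\item The Schwarz--Pick lemma shows that the flow decreases the oscillation of every bounded holomorphic function by the factor $e^{-\re s}$. Thus $\Phi_s(M)$ shrinks to a point, which could a priori be a boundary point. We cannot exclude this by a completeness argument, because members of $\QB$ need not be Kobayashi complete \cite{JP91}.
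\smallskip

\item Instead, we prove that composition with $\Phi_1$ is a {\bf compact} operator on $H^\infty(M)$. This forces the flow to be recurrent in imaginary time, and the maximum principle then places the limit point inside $M$. A local linearization at that point gives the map $\Theta$.
\end{itemize}

Theorem~\ref{T:structure} and Corollary~\ref{C:three} are proved in Section~\ref{S:structure}. Theorem~\ref{T:WD} and Corollary~\ref{C:commuting} are proved in Section~\ref{S:WD}, which also contains an application to the spectral unit ball.
\medskip

\noindent{\bf Concluding remarks:} Our proof uses the continuity of the Minkowski function, and we do not know whether Theorem~\ref{T:structure} remains true with ``taut'' replaced throughout by ``pseudoconvex''. Also, in case $(a)$ of Theorem~\ref{T:WD} we make no assertion about the part of $\partial D$ on which the orbits accumulate.

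\section{Taut domains, branched coverings and iteration theory}\label{S:prelim}

This section collects the known results that we need. We write $\hol(M,M')$ for the set of holomorphic maps from $M$ to $M'$, and $H^\infty(M)$ for the space of bounded holomorphic functions on $M$ with the supremum norm $\|\cdot\|$. Spaces of maps carry the compact-open topology. A sequence $\{f_k\}\subset\hol(M,M')$ is {\em compactly divergent} if, for all compact sets $L\subset M$ and $L'\subset M'$, we have $f_k(L)\cap L'=\emptyset$ for large $k$. The manifold $M$ is {\em taut} if every sequence in $\hol(\D,M)$ has a subsequence that is convergent or compactly divergent.
\smallskip

The {\em Minkowski function} of a $p$-balanced domain $D\subset\C^n$ is
\[
 h(z)\,:=\,\inf\{r>0\,:\,r^{-1}\bullet z\in D\}, \qquad z\in\C^n.
\]
It is upper semicontinuous, it satisfies $h(t\bullet z)=|t|\,h(z)$, and $D=\{h<1\}$. The following fact is well known for balanced domains (see \cite{JPbook}); a proof is given in Section~\ref{S:appendix}.

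\begin{lemma}\label{L:gauge}
A bounded quasi-balanced domain is taut if and only if its Minkowski function is continuous and plurisubharmonic on $\C^n$.
\end{lemma}

The polynomial hull of a compact subset of $\C^n$ coincides with its plurisubharmonic hull \cite[Theorem~4.3.4]{Hormander}. Hence, for $D\in\QB$ and $w\in\C^n$,
\begin{equation}\label{E:hull}
 |Q(w)|\leq\sup\nolimits_D|Q| \ \text{ for every polynomial $Q$} \quad\Longrightarrow\quad h(w)\leq 1.
\end{equation}
To recognize taut domains we shall use the next result.

\begin{result}[Kerzman--Rosay, \cite{KR}]\label{R:KR}
Let $\Omega\subset\C^m$ be a bounded domain. Suppose that there is a continuous plurisubharmonic function $v:\Omega\lrarw[0,1)$ such that $\{v\leq r\}$ is compact for each $r<1$. Then $\Omega$ is taut.
\end{result}

We turn to finite maps. The $d$-th {\em symmetric product} of a space $Z$ is the quotient of $Z^d$ by the permutations of the factors. We write its points as $[z_1,\dots,z_d]$.

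\begin{result}[see {\cite[Chapters~7 and~9]{GR}}]\label{R:cover}
Let $Z$ be an irreducible complex space, $M$ a connected complex manifold and $\pi:Z\lrarw M$ a proper surjective holomorphic map with finite fibres. Then there exist a nowhere dense analytic set $B\subset M$ and an integer $d\geq1$ such that $\pi$ is a locally biholomorphic $d$-sheeted covering over $M\setminus B$. Each fibre has $d$ points, counted with multiplicity, and the fibres define a continuous map from $M$ to the $d$-th symmetric product of $Z$.
\end{result}

If $Z$ is not irreducible, then one of its irreducible components is mapped onto $M$, by Remmert's proper mapping theorem and Baire's theorem. We shall also use the following standard facts without comment. A continuous map on $M$ that is holomorphic off $B$ is holomorphic, and likewise for plurisubharmonic functions. The identity theorem, and the maximum principle for plurisubharmonic functions, hold on irreducible complex spaces.
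\smallskip

Define $\ps:(\C^n)^d\lrarw\C^N$ to be the map whose components are
\[
 \ps_\alpha(w_1,\dots,w_d)\,:=\,\frac1d\sum_{j=1}^d w_j^{\alpha}, \qquad 1\leq|\alpha|\leq d,
\]
where $\alpha$ denotes a multi-index and $N$ is the number of such multi-indices.

\begin{result}[see {\cite[Chapter~II, \S3]{Weyl}}]\label{R:weyl}
Every polynomial on $(\C^n)^d$ that is invariant under the permutations of $w_1,\dots,w_d$ is a polynomial in the components of $\ps$.
\end{result}

It follows that the fibres of $\ps$ are the orbits of the permutation group. Newton's identities, applied to each coordinate, show that $\ps$ is proper. Thus the image of $\ps$ is a closed analytic subset of $\C^N$, and $\ps$ induces a homeomorphism of the $d$-th symmetric product of $\C^n$ onto it.
\smallskip

The next result combines the compactness of isotropy groups \cite[Section~5.4]{Kobayashi} with the Cartan--Bochner linearization theorem \cite[Chapter~I]{BoM}.

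\begin{result}\label{R:bochner}
Let $M$ be a Kobayashi hyperbolic manifold, let $a\in M$ and let $\Gamma$ be the group of automorphisms of $M$ that fix $a$. Then $\Gamma$ is compact. Moreover, there exist a $\Gamma$-invariant open neighbourhood $W$ of $a$ and an injective holomorphic map $\ell:W\lrarw T_aM$ such that $\ell(a)=0$ and $\ell\circ\gamma=\gamma'(a)\circ\ell$ for all $\gamma\in\Gamma$.
\end{result}

Finally, recall that a {\em holomorphic retraction} is a holomorphic self-map $\rho$ with $\rho\circ\rho=\rho$. Its image, called a {\em holomorphic retract}, is a closed complex submanifold. The following result is due to Abate and builds on work of Bedford \cite{Bedford}.

\begin{result}[{\cite[Theorem~2.1.29]{AbateBook}, \cite[Theorems~1.1 and~1.2]{Abate91}}]\label{R:abate}
Let $D$ be a connected taut manifold and let $f\in\hol(D,D)$ be such that $\{f^k\}$ is not compactly divergent. Then $\{f^k\}$ is relatively compact in $\hol(D,D)$, and some subsequence converges to a holomorphic retraction $\rho$. The restriction of $f$ to $M:=\rho(D)$ is an automorphism of $M$, and it lies in a compact subgroup of $\Aut(M)$.
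\end{result}

\section{Two preliminary lemmas}\label{S:lemmas}

In this section and the next, $D\subset\C^n$, $M$, $\pi$, $Z$ and $K$ are as in Theorem~\ref{T:structure}, $D$ is $p$-balanced, and $h$ is its Minkowski function. We may assume that $Z$ is irreducible. The fibres of $\pi|_Z$ are compact analytic subsets of $D$, and hence are finite. So Result~\ref{R:cover} applies. We denote the fibre of $\pi|_Z$ over $x\in M$ by
\[
 \sigma(x)\,=\,[\sigma_1(x),\dots,\sigma_d(x)].
\]
Near each point of $M\setminus B$, the $\sigma_j$ can be labelled so as to be holomorphic. For a retraction, $d=1$ and $\sigma$ is the inclusion of $M$ in $D$.
\smallskip

For $g\in H^\infty(D)$ and $x\in M$, set
\[
 (Pg)(x):=\frac1d\sum_{j=1}^d g(\sigma_j(x)), \qquad
 F(x):=\ps(\sigma(x)), \qquad
 u(x):=\max_{1\leq j\leq d}h(\sigma_j(x)).
\]
Then $P$ maps $H^\infty(D)$ into $H^\infty(M)$ without increasing norms, and $P(f\circ\pi)=f$ for all $f\in H^\infty(M)$. The map $F:M\lrarw\C^N$ is bounded and holomorphic, since its components are the functions $P(z^\alpha)$.

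\begin{lemma}\label{L:basic}
With the above notation:
\begin{itemize}
\item[$a)$] $u:M\lrarw[0,1)$ is continuous and plurisubharmonic, and $\{u\leq r\}$ is compact for each $r<1$.
\item[$b)$] $F$ is a homeomorphism of $M$ onto $F(M)$. In particular, $M$ is Kobayashi hyperbolic.
\item[$c)$] Every $f\in H^\infty(M)$ is the pointwise limit of a sequence $\{f_\nu\}$ of polynomials in the components of $F$ such that $\|f_\nu\|\leq\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:gauge}, $u$ is continuous on $M$ and plurisubharmonic off $B$, hence plurisubharmonic. For $r<1$, the set $\{h\leq r\}$ is a compact subset of $D$, and its image under $\pi$ contains the closed set $\{u\leq r\}$. This proves $(a)$.
\smallskip

Suppose that $F(x_k)\to F(x)$. Then $\sigma(x_k)\to\sigma(x)$, and so, after relabelling, $\sigma_1(x_k)\to\sigma_1(x)\in D$. Applying $\pi$, we get $x_k\to x$. Thus $F$ is injective and its inverse is continuous. As bounded holomorphic functions separate the points of $M$, it is Kobayashi hyperbolic. This proves $(b)$.
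\smallskip

For $(c)$, let $g:=f\circ\pi$. For each $z\in D$, the function $t\mapsto g(t\bullet z)$ is holomorphic near $\overline{\D}$. Hence $g(z)=\sum_{k\geq0}g_k(z)$, where
\[
 g_k(z):=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}\bullet z)\,e^{-ik\theta}\,d\theta.
\]
The function $g_k$ is holomorphic on $D$. Near the origin it is the sum of the finitely many Taylor terms of $g$ of weighted degree $k$, so it is a polynomial. The Fej\'er means $Q_\nu:=\sum_{k<\nu}(1-k/\nu)g_k$ converge pointwise to $g$, and $|Q_\nu|\leq\|f\|$ on $D$ because the Fej\'er kernel is positive. Put $f_\nu:=PQ_\nu$. By Result~\ref{R:weyl}, $f_\nu$ is a polynomial in the components of $F$. Moreover, $\|f_\nu\|\leq\|f\|$ and $f_\nu\to Pg=f$ pointwise.
\end{proof}

The second lemma allows us to pass from operators on $H^\infty(M)$ to self-maps of $M$.

\begin{lemma}\label{L:extension}
Let $U\subset M$ be a non-empty open set and let $\psi\in\hol(U,M)$. Suppose that, for every $f\in H^\infty(M)$, the function $f\circ\psi$ extends to a function $Tf\in H^\infty(M)$ with $\|Tf\|\leq\|f\|$. Then $\psi$ extends to a map $\Psi\in\hol(M,M)$, and $Tf=f\circ\Psi$ for all $f\in H^\infty(M)$.
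\end{lemma}

\begin{proof}
Applying $T$ to each component of $F$, we get a holomorphic map $G:M\lrarw\C^N$ that extends $F\circ\psi$. The image of $\ps$ is a closed analytic set containing $G(U)$, so it contains $G(M)$. Therefore the analytic set
\[
 \{(x,w)\in M\times(\C^n)^d\,:\,\ps(w)=G(x)\}
\]
projects onto $M$, properly and with finite fibres. Choose an irreducible component $Y$ of this set that projects onto $M$. Let $V$ be the non-empty open subset of $Y$ lying over $U$. Then
\begin{equation}\label{E:onV}
 [w_1,\dots,w_d]=\sigma(\psi(x)) \qquad\text{for all $(x,w)\in V$}.
\end{equation}

\noindent{\bf Claim.} For all $(x,w)\in Y$ and all $j$, we have $w_j\in D$.
\smallskip

\noindent Let $Q$ be a polynomial with $|Q|\leq1$ on $D$, and let $k\geq 0$ be an integer. By \eqref{E:onV}, the equality
\[
 \frac1d\sum_{j=1}^dQ(w_j)^k\,=\,\big(TP(Q^k)\big)(x)
\]
holds on $V$, and hence on $Y$. Its right-hand side has modulus at most $1$. So, for fixed $(x,w)\in Y$, the rational function $t\mapsto\sum_j(1-Q(w_j)t)^{-1}$ has bounded Taylor coefficients at $0$, and thus has no pole in $\D$. The poles of the summands cannot cancel, whence $|Q(w_j)|\leq1$ for each $j$. By \eqref{E:hull}, $h(w_j)\leq1$. Now $(x,w)\mapsto h(w_j)$ is plurisubharmonic on $Y$ and is less than $1$ on $V$. By the maximum principle it is less than $1$ on $Y$, which is the claim.
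\smallskip

By the claim, the holomorphic maps $(x,w)\mapsto\pi(w_j)$, $1\leq j\leq d$, are defined on all of $Y$. On $V$ they are all equal to $\psi(x)$, so they coincide on $Y$. Since $x$ determines $w$ up to a permutation, their common value depends only on $x$. Call it $\Psi(x)$. The map $\Psi$ is continuous because the projection of $Y$ to $M$ is a closed surjection. By Result~\ref{R:cover}, applied to this projection, $\Psi$ is holomorphic off a nowhere dense analytic set, and hence everywhere. It extends $\psi$, and $Tf=f\circ\Psi$ by the identity theorem.
\end{proof}

\section{Preparations for the proof of Theorem~\ref{T:structure}}\label{S:prep}

We shall construct a semigroup of self-maps of $M$ parametrized by the {\bf closed} half-plane $\HH:=\{s\in\C:\re s\geq0\}$, and show that it contracts $M$ to one of its points.

\subsection{A family of averaging operators}
Let $d\gamma$ be the Haar probability measure of $K$. For $s\in\HH$ and $f\in H^\infty(M)$, define
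\begin{equation}\label{E:defA}
 (A_sf)(x)\,:=\,\int_K\frac1d\sum_{j=1}^d (f\circ\gamma^{-1}\circ\pi)\big(e^{-s}\bullet\sigma_j(\gamma (x))\big)\,d\gamma, \qquad x\in M.
\end{equation}
The integrand equals $(Pg_\gamma)(\gamma(x))$, where $g_\gamma(z):=(f\circ\gamma^{-1}\circ\pi)(e^{-s}\bullet z)$. It is continuous in $(\gamma,x)$ and holomorphic in $x$. Thus $A_s$ is a linear operator on $H^\infty(M)$, $\|A_sf\|\leq\|f\|$, and $A_0$ is the identity. The invariance of the Haar measure gives
\begin{equation}\label{E:Acomm}
 A_s(f\circ\gamma)=(A_sf)\circ\gamma \qquad\text{for all $\gamma\in K$}.
\end{equation}
We measure the oscillation of $f$ by $\osc f:=\inf_{c\in\C}\|f-c\|$.

\begin{lemma}\label{L:osc}
For all $s\in\HH$ and $f\in H^\infty(M)$, we have $\osc(A_sf)\leq e^{-\re s}\osc f$.
\end{lemma}

\begin{proof}
Put $r:=e^{-\re s}$. Since $A_s$ fixes the constants, the case $r=1$ is clear. For $r<1$ it suffices to show that $\osc(A_sf)\leq r$ whenever $\|f\|<1$. Fix $\gamma\in K$. For each $z\in D$, the function $t\mapsto(f\circ\gamma^{-1}\circ\pi)(t\bullet z)$ maps $\D$ into $\D$. Its value at $0$ is $b:=f(\gamma^{-1}(\pi(0)))$, which does not depend on $z$. By the Schwarz--Pick lemma, $g_\gamma(D)$ lies in the closed pseudohyperbolic disc of radius $r$ about $b$. This is the Euclidean disc with centre and radius
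\[
 c_\gamma=\frac{(1-r^2)\,b}{1-r^2|b|^2} \qquad\text{and}\qquad \frac{r\,(1-|b|^2)}{1-r^2|b|^2}\,\leq\, r,
\]
respectively. Averaging, we obtain $\big\|A_sf-\int_Kc_\gamma\,d\gamma\big\|\leq r$.
\end{proof}

\subsection{The construction of a semigroup}
Let $E(z):=(p_1z_1,\dots,p_nz_n)$. For $x\in M$, define the following vectors in $T_xM$:
\[
 X_0(x):=-\frac1d\sum_{j=1}^d\pi'(\sigma_j(x))\,E(\sigma_j(x)), \qquad
 X(x):=\int_K\gamma'(x)^{-1}X_0(\gamma(x))\,d\gamma.
\]
The vector field $X_0$ is continuous on $M$ and holomorphic off $B$. So $X_0$ and $X$ are holomorphic vector fields on $M$. Let $\phi_s$ denote the local flow of $X$ in complex time.

\begin{proposition}\label{P:flow}
There exist maps $\Phi_s\in\hol(M,M)$, $s\in\HH$, with the following properties.
\begin{itemize}
\item[$1)$] $\Phi_0$ is the identity, $\Phi_{s+s'}=\Phi_s\circ\Phi_{s'}$, and each $\Phi_s$ commutes with $K$.
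\item[$2)$] On any relatively compact open subset of $M$, $\Phi_s=\phi_s$ for all sufficiently small $s\in\HH$.
\item[$3)$] $(s,x)\mapsto\Phi_s(x)$ is continuous on $\HH\times M$ and holomorphic where $\re s>0$.
\item[$4)$] $\Phi_{i\theta}\in\Aut(M)$ for each $\theta\in\R$, and each $\Phi_s$ is injective.
\item[$5)$] $\osc(f\circ\Phi_s)\leq e^{-\re s}\osc f$ for all $f\in H^\infty(M)$ and $s\in\HH$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with a product formula.
\smallskip

\noindent{\bf Claim.} For each relatively compact open set $U\subset M$ there is an $\eps(U)>0$ such that
\begin{equation}\label{E:product}
 \big|\big((A_{s/k})^kf\big)(x)-f(\phi_s(x))\big|\,\leq\,\|f\|/k
\end{equation}
for all $f\in H^\infty(M)$, $x\in U$, $k\geq1$, and all $s\in\HH$ with $|s|\leq\eps(U)$.
\smallskip

\noindent Let $L$ be a compact neighbourhood of $\overline{U}$. Choose $\eps=\eps(U)$ so small that
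\begin{itemize}
\item $\phi_s(y)$ is defined for $y\in L$ and $|s|<2\eps$, and $\phi_s(U)\subset L$ for $|s|\leq\eps$;
\item $e^{2\eps}\,u(\gamma(y))<1$ for all $y\in L$ and $\gamma\in K$.
\end{itemize}
Let $g\in H^\infty(M)$ and $y\in L$. By the second condition, formula \eqref{E:defA} defines $(A_sg)(y)$ for {\bf all} complex $s$ with $|s|<2\eps$, as a holomorphic function of $s$ bounded by $\|g\|$. At $s=0$ this function has the value $g(y)$ and the derivative $g'(y)X(y)$. The same is true of $s\mapsto g(\phi_s(y))$. The Schwarz lemma, applied to the difference, gives
\begin{equation}\label{E:onestep}
 |(A_sg)(y)-g(\phi_s(y))|\,\leq\,\|g\|\,|s|^2/\eps^2, \qquad |s|<2\eps.
\end{equation}
Now let $f,x,k,s$ be as in the claim. Put $\delta:=s/k$ and
\[
 a_l:=\big((A_\delta)^{k-l}f\big)(\phi_{l\delta}(x)), \qquad 0\leq l\leq k.
\]
For $l<k$, apply \eqref{E:onestep} at time $\delta$ with $g=(A_\delta)^{k-l-1}f$ and $y=\phi_{l\delta}(x)\in L$. Since $\delta\in\HH$, we have $\|g\|\leq\|f\|$, and so $|a_l-a_{l+1}|\leq\|f\|/k^2$. Summing over $l$ proves the claim.
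\smallskip

Fix a non-empty relatively compact open set $U_0\subset M$, and let $s\in\HH$ satisfy $|s|\leq\eps(U_0)$. The functions $(A_{s/k})^kf$ are bounded by $\|f\|$ and converge on $U_0$ to $f\circ\phi_s$. By Vitali's theorem they converge locally uniformly on $M$, to a function of norm at most $\|f\|$. Lemma~\ref{L:extension} now provides a map $\Phi_s\in\hol(M,M)$ such that
\begin{equation}\label{E:limit}
 f\circ\Phi_s=\lim_{k\to\infty}(A_{s/k})^kf \qquad\text{for all $f\in H^\infty(M)$}.
\end{equation}
Recall that $H^\infty(M)$ separates points. Hence \eqref{E:limit} and \eqref{E:Acomm} show that $\Phi_s$ commutes with $K$, while \eqref{E:limit} and \eqref{E:product} give $(2)$. By Lemma~\ref{L:osc}, $(A_{s/k})^kf$ takes its values in a closed disc of radius $e^{-\re s}\osc f$. Passing to a subsequence along which the centres converge, we obtain $(5)$ for these values of $s$.
\smallskip

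There is an $\eta\in(0,\eps(U_0)/2)$ such that $\Phi_s\circ\Phi_{s'}=\Phi_{s+s'}$ for all $s,s'\in\HH$ of modulus at most $\eta$. Indeed, on a non-empty open set relatively compact in $U_0$ this is the group law of the local flow, and the identity theorem extends it to $M$. For arbitrary $s\in\HH$ we may therefore define $\Phi_s:=(\Phi_{s/k})^k$, where $k$ is any positive integer with $|s|/k\leq\eta$; the result does not depend on $k$. With this definition, $(1)$, $(2)$ and $(5)$ hold.
\smallskip

To prove $(3)$, fix $(s_0,x_0)\in\HH\times M$. Put $s_1:=s_0$ if $\re s_0=0$, and otherwise put $s_1:=s_0-\delta$ with $\delta>0$ small. By $(1)$ and $(2)$, we have $\Phi_s(x)=\Phi_{s_1}(\phi_{s-s_1}(x))$ for all $(s,x)\in\HH\times M$ close to $(s_0,x_0)$. This gives $(3)$.
\smallskip

Finally, $\Phi_{-i\theta}$ is the inverse of $\Phi_{i\theta}$. By $(1)$--$(3)$, for each $x\in M$ the curve $t\mapsto\Phi_t(x)$, $t\geq0$, is an integral curve of $X$. The uniqueness theorem for ordinary differential equations shows that $\Phi_t$ is injective, and $(4)$ follows.
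\end{proof}

\subsection{A compact composition operator}
By $(1)$ and $(4)$, the set $\Phi_s(M)$ depends only on $\re s$, and it decreases as $\re s$ increases. By $(5)$, applied to the components of $F$, the diameter of $F(\Phi_s(M))$ is $O(e^{-\re s})$. Hence there exist $\zeta\in\C^N$ and $C>0$ such that
\begin{equation}\label{E:zeta}
 |F(\Phi_s(x))-\zeta|\,\leq\, C\,e^{-\re s} \qquad\text{for all $x\in M$, $s\in\HH$}.
\end{equation}
We do not yet know that $\zeta\in F(M)$. The following proposition is the main step towards this.

\begin{proposition}\label{P:compact}
The operator $f\mapsto f\circ\Phi_1$ is compact on $H^\infty(M)$.
\end{proposition}

\begin{proof}
For an integer $k\geq1$, consider the linear subspace
\[
 \mathcal{N}_k:=\Big\{f\in H^\infty(M)\,:\,\sup_{s\in\HH}e^{k\re s}\,\|f\circ\Phi_s\|<\infty\Big\}.
\]
Let $f\in\mathcal{N}_k$ and $x\in M$. The function $s\mapsto e^{ks}f(\Phi_s(x))$ is bounded and continuous on $\HH$ and holomorphic in its interior. On the imaginary axis its modulus is at most $\|f\|$. By the Phragm\'en--Lindel\"of principle,
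\begin{equation}\label{E:PL}
 \|f\circ\Phi_s\|\,\leq\, e^{-k\re s}\,\|f\| \qquad\text{for all $f\in\mathcal{N}_k$, $s\in\HH$}.
\end{equation}
In particular, $\mathcal{N}_k$ is closed under pointwise limits of bounded sequences.
\smallskip

\noindent{\bf Claim.} $\mathcal{N}_k$ has finite codimension in $H^\infty(M)$.
\smallskip

\noindent By \eqref{E:zeta}, every monomial of degree at least $k$ in the components of $F-\zeta$ belongs to $\mathcal{N}_k$. The remaining monomials span a finite-dimensional space. So there is a finite-dimensional subspace $\mathcal{V}$ with $\mathcal{V}\cap\mathcal{N}_k=\{0\}$ such that $\mathcal{V}+\mathcal{N}_k$ contains all polynomials in the components of $F$. Given $f\in H^\infty(M)$, take $\{f_\nu\}$ as in Lemma~\ref{L:basic}$(c)$ and write $f_\nu=v_\nu+g_\nu$, with $v_\nu\in\mathcal{V}$ and $g_\nu\in\mathcal{N}_k$. As $\mathcal{N}_k$ is closed, the distance to $\mathcal{N}_k$ is a norm on $\mathcal{V}$, and in this norm each $v_\nu$ is bounded by $\|f\|$. Hence a subsequence of $\{v_\nu\}$ converges uniformly to some $v\in\mathcal{V}$. The corresponding functions $g_\nu$ are uniformly bounded and converge pointwise to $f-v$. Thus $f-v\in\mathcal{N}_k$, and the claim follows.
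\smallskip

By the claim, the image of the unit ball of $H^\infty(M)$ in $H^\infty(M)/\mathcal{N}_k$ is totally bounded. So the unit ball is a union of finitely many sets with the following property: any two functions $f_1,f_2$ in the same set satisfy $f_1-f_2=g+R$, where $g\in\mathcal{N}_k$ and $\|R\|<e^{-k}$. Then $\|g\|\leq3$, and \eqref{E:PL} gives
\[
 \|f_1\circ\Phi_1-f_2\circ\Phi_1\|\,\leq\,4e^{-k}.
\]
Since $k$ is arbitrary, the operator maps the unit ball onto a totally bounded set.
\end{proof}

\subsection{An attracting fixed point}
We can now locate the limit of the semigroup.

\begin{proposition}\label{P:point}
There is a point $a\in M$ such that every neighbourhood of $a$ contains $\Phi_s(M)$ when $\re s$ is large enough. This point is fixed by $K$ and by every $\Phi_s$.
\end{proposition}

\begin{proof}
Fix $x\in M$, put $y:=\Phi_1(x)$, and let $L$ be a compact neighbourhood of $y$. By Lemma~\ref{L:basic}$(b)$, there is an $\eps>0$ such that every $z\in M$ with $|F(z)-F(y)|<\eps$ lies in $L$. By Proposition~\ref{P:compact}, the maps
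\[
 G_\theta:=(F\circ\Phi_{i\theta})\circ\Phi_1, \qquad \theta\in\R,
\]
form a totally bounded set for the supremum norm. Hence there exist $\theta_1,\dots,\theta_l\in\R$ such that each $\theta\in\R$ satisfies $\sup_M|G_\theta-G_{\theta_j}|<\eps$ for some $j$. Evaluating this inequality at the point $\Phi_{-i\theta_j}(x)$, we get
\[
 \big|F\big(\Phi_{i(\theta-\theta_j)}(y)\big)-F(y)\big|<\eps,
\]
whence $\Phi_{i\theta}(y)\in\Phi_{i\theta_j}(L)$. The orbit $\{\Phi_{i\theta}(y):\theta\in\R\}$ therefore lies in the compact set $\bigcup_j\Phi_{i\theta_j}(L)$, and $u\leq r$ on this orbit for some $r<1$.
\smallskip

The function $s\mapsto u(\Phi_s(y))$ is bounded and continuous on $\HH$ and subharmonic in its interior. By the Phragm\'en--Lindel\"of principle it is at most $r$ on all of $\HH$. By Lemma~\ref{L:basic}$(a)$, the sequence $\{\Phi_k(y)\}_{k\geq1}$ has a limit point $a\in M$, and \eqref{E:zeta} shows that $F(a)=\zeta$. The first assertion now follows from \eqref{E:zeta} and Lemma~\ref{L:basic}$(b)$. If $\gamma$ is any continuous self-map of $M$ that commutes with the semigroup, then
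\[
 \gamma(a)=\lim_{k\to\infty}\gamma(\Phi_k(x))=\lim_{k\to\infty}\Phi_k(\gamma(x))=a.
\]
This gives the second assertion.
\end{proof}

\section{The proof of Theorem~\ref{T:structure}}\label{S:structure}

With the semigroup and its attracting point at hand, the remaining arguments are of a classical kind, going back to H.~Cartan's work on circular domains \cite{Cartan}.

\begin{proof}[The proof of Theorem~\ref{T:structure}]
We may assume that $m:=\dim M\geq1$. Let $\{\Phi_s\}$ and $a$ be as in Propositions~\ref{P:flow} and~\ref{P:point}. By Lemma~\ref{L:basic}$(b)$, Result~\ref{R:bochner} applies at $a$; let $\Gamma$, $W$ and $\ell$ be as given there. The group $\Gamma$ contains $K$ and all the maps $\Phi_{i\theta}$. Choose $s_0>0$ such that $\Phi_{s_0}(M)$ is relatively compact in $W$, and define
\[
 \Theta\,:=\,\ell\circ\Phi_{s_0}\,:\,M\lrarw T_aM.
\]
This is an injective holomorphic map between manifolds of the same dimension. So it is a biholomorphism onto a domain $\Omega$, which is bounded and contains $0=\Theta(a)$. Since $\Phi_{s_0}$ commutes with $K$ and with each $\Phi_{i\theta}$, we have
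\begin{equation}\label{E:linear}
 \Theta\circ\gamma=\gamma'(a)\circ\Theta \qquad\text{for all $\gamma\in K\cup\{\Phi_{i\theta}:\theta\in\R\}$}.
\end{equation}

Next, we find the weights. By properties $(1)$ and $(2)$ of Proposition~\ref{P:flow}, the field $X$ vanishes at $a$, and $\Phi_s'(a)=e^{-s\Lambda}$ for all $s\in\HH$, where $-\Lambda$ is the linear part of $X$ at $a$. The group $\{e^{i\theta\Lambda}:\theta\in\R\}$ is bounded because $\Gamma$ is compact. Hence $\Lambda$ is diagonalizable, with real eigenvalues $\lambda_1,\dots,\lambda_m$. By Proposition~\ref{P:point} and Cauchy's estimates, $e^{-s\Lambda}\to0$ as $s\to+\infty$. So every $\lambda_j$ is positive. We identify $T_aM$ with $\C^m$ by means of a basis of eigenvectors of $\Lambda$.
\smallskip

Let $\mathbb{T}$ be the closure of $\{e^{i\theta\Lambda}:\theta\in\R\}$. It is a compact torus of diagonal matrices, and it commutes with $\gamma'(a)$ for each $\gamma\in K$. It also preserves $\Omega$. Indeed, each $e^{i\theta\Lambda}$ does so, by \eqref{E:linear}. If $e^{i\theta_k\Lambda}\to\tau$ and $z\in\Omega$, then $e^{-i\theta_k\Lambda}\tau z\in\Omega$ for large $k$, and hence $\tau z\in\Omega$. Now, the Lie algebra of $\mathbb{T}$, viewed as a subspace of $\R^m$, is spanned by integer vectors and contains $(\lambda_1,\dots,\lambda_m)$. It therefore contains a vector $q$ whose entries are positive integers. For the rest of this proof, $\bullet$ denotes the action of weight $q$. Then $\Omega$ is invariant under the maps $z\mapsto e^{i\theta}\bullet z$, and these commute with the linear maps $\Theta\circ\gamma\circ\Theta^{-1}$, $\gamma\in K$.
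\smallskip

It remains to show that $\Omega$ is taut and $q$-balanced. The function $v:=u\circ\Theta^{-1}$ satisfies the hypothesis of Result~\ref{R:KR}, so $\Omega$ is taut. Consider the set
\[
 \Omega_0:=\{z\in\Omega\,:\,t\bullet z\in\Omega \ \text{for all $t\in\overline{\D}$}\}.
\]
It is open and contains $0$. Suppose that $z_k\in\Omega_0$ and $z_k\to z\in\Omega$. The circles $\{e^{i\theta}\bullet z_k:\theta\in\R\}$ all lie in one compact subset of $\Omega$, on which $v\leq r$ for some $r<1$. By the maximum principle, the discs $\{t\bullet z_k:t\in\overline{\D}\}$ lie in the compact set $\{v\leq r\}$. Passing to the limit, we get $z\in\Omega_0$. Since $\Omega$ is connected, $\Omega_0=\Omega$.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:three}]
Each of $(a)$ and $(b)$ implies $(c)$, by Theorem~\ref{T:structure} with $K$ trivial. Conversely, let $\Omega\subset\C^m$ be a $q$-balanced member of $\QB$, with Minkowski function $h_\Omega$.
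\smallskip

The map $\kappa(w):=(w_1^{q_1},\dots,w_m^{q_m})$ of $\C^m$ is proper and surjective, and $\kappa(tw)=t\bullet\kappa(w)$. So $\kappa^{-1}(\Omega)$ is a bounded balanced domain with Minkowski function $h_\Omega\circ\kappa$. By Lemma~\ref{L:gauge} it is taut. This gives $(b)$.
\smallskip

For $(a)$, choose $R>0$ such that $|z|<R$ on $\Omega$, and define $\mu:\C\times\C^m\lrarw\C^m$ by
\[
 \mu(w_0,w):=(w_0^{q_1-1}w_1,\dots,w_0^{q_m-1}w_m).
\]
Then $\mu(tw_0,tw)=t\bullet\mu(w_0,w)$ and $\mu(1,w)=w$. By Lemma~\ref{L:gauge}, the set
\[
 \big\{(w_0,w)\,:\,\max\big(|w_0|/2,\ |w|/R,\ h_\Omega(\mu(w_0,w))\big)<1\big\}
\]
is a bounded taut balanced domain. The map $(w_0,w)\mapsto(1,\mu(w_0,w))$ is a holomorphic retraction of this domain onto $\{1\}\times\Omega$.
\end{proof}

\section{The proof of Theorem~\ref{T:WD} and the case of the spectral unit ball}\label{S:WD}

Theorem~\ref{T:WD} follows by applying Theorem~\ref{T:structure} to the retract given by Result~\ref{R:abate}.

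\begin{proof}[The proof of Theorem~\ref{T:WD}]
The two cases clearly exclude each other. Suppose that $\{f^k\}$ is not compactly divergent. Let $\rho$ and $M$ be as in Result~\ref{R:abate}, and let $K$ be a compact subgroup of $\Aut(M)$ containing $f|_M$. Theorem~\ref{T:structure}, with $\pi=\rho$ and $Z=M$, gives a biholomorphism $\Theta$ of $M$ onto a $q$-balanced domain $\Omega\in\QB$. The map $\Theta\circ f\circ\Theta^{-1}$ is the restriction of a linear map $J$ that commutes with the circle action of weight $q$.
\smallskip

Since $\rho$ is a limit of iterates of $f$, every fixed point of $f$ lies in $M$. Hence
\[
 \Fix(f)=\Theta^{-1}(\Omega\cap V), \qquad\text{where } V:=\{z:Jz=z\}.
\]
This is a non-empty closed complex submanifold of $D$. The linear subspace $V$ is invariant under the circle action, so it has a basis of weight vectors. In the corresponding coordinates, $\Omega\cap V$ is a bounded open set that is invariant under $z\mapsto t\bullet z$ for all $|t|\leq1$. It is therefore connected and quasi-balanced. It is taut because it is a closed submanifold of $\Omega$. Thus $(b)$ holds.
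\smallskip

Finally, $\G_n$ is a bounded quasi-balanced domain and a proper holomorphic image of $\D^n$. By Lemma~\ref{L:basic}$(a)$ and Result~\ref{R:KR}, it is taut. So $\G_n\in\QB$, which gives the last assertion.
\end{proof}

\begin{proof}[The proof of Corollary~\ref{C:commuting}]
We first show, by induction, that the common fixed-point set of any finite subfamily of $\mathcal{F}$ is a non-empty closed submanifold biholomorphic to a member of $\QB$. Let $Y$ be such a set (for the empty subfamily, $Y=D$), and let $g\in\mathcal{F}$. By commutativity, $g(Y)\subset Y$. As $g$ has a fixed point in $D$, Result~\ref{R:abate} shows that all its orbits are relatively compact in $D$. Since $Y$ is closed, the iterates of $g|_Y$ are not compactly divergent. Theorem~\ref{T:WD}, applied to $g|_Y$, completes the inductive step.
\smallskip

Now choose a finite subfamily for which $Y$ has the least possible dimension. For any $g\in\mathcal{F}$, the set $\Fix(g|_Y)$ is then a closed submanifold of the connected manifold $Y$ of the same dimension, and so it equals $Y$. Thus $Y$ is the set of common fixed points of $\mathcal{F}$.
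\end{proof}

\subsection*{The case of the spectral unit ball}
Let ${\sf r}(A)$ denote the spectral radius of an $n\times n$ complex matrix $A$, where $n\geq2$. The {\em spectral unit ball} is the domain $S_n(\D):=\{A:{\sf r}(A)<1\}$. It is balanced, but it is neither bounded nor taut. Let $\ch(A)\in\C^n$ be the tuple of elementary symmetric functions of the eigenvalues of $A$. Then $\ch$ maps $S_n(\D)$ onto $\G_n$, and the value of the Minkowski function of $\G_n$ at $\ch(A)$ is ${\sf r}(A)$. The following result goes back to Ransford--White \cite[Theorem~1]{RW}; we use it in the form given by Bera--Chandel--Londhe.

\begin{result}[{\cite[Lemma~3.3]{BCL}}]\label{R:descent}
For every holomorphic self-map $\Psi$ of $S_n(\D)$, there is a holomorphic self-map $G_\Psi$ of $\G_n$ such that $\ch\circ\Psi=G_\Psi\circ\ch$.
\end{result}

Theorem~\ref{T:WD} thus yields a spectral form of the Wolff--Denjoy alternative.

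\begin{corollary}
Let $\Psi$ be a holomorphic self-map of $S_n(\D)$. Then exactly one of the following holds:
\begin{itemize}
\item[$a)$] ${\sf r}(\Psi^k(A))\to1$ as $k\to\infty$, uniformly for $A$ in compact subsets of $S_n(\D)$;
\item[$b)$] there is an $A\in S_n(\D)$ such that $A$ and $\Psi(A)$ have the same characteristic polynomial.
\end{itemize}
In case $(b)$, the set of all such matrices is $\ch^{-1}(Y)$, where $Y$ is a closed submanifold of $\G_n$ biholomorphic to a member of $\QB$.
\end{corollary}

\begin{proof}
Let $h$ be the Minkowski function of $\G_n$. By Result~\ref{R:descent}, ${\sf r}(\Psi^k(A))=h(G_\Psi^k(\ch(A)))$. So $(a)$ holds if $\{G_\Psi^k\}$ is compactly divergent, and fails if $G_\Psi$ has a fixed point. Moreover, $\ch(\Psi(A))=\ch(A)$ if and only if $\ch(A)\in\Fix(G_\Psi)$. It remains to apply Theorem~\ref{T:WD} to $G_\Psi$.
\end{proof}

\section{Appendix: tautness and the Minkowski function}\label{S:appendix}

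The usual argument for balanced domains works for arbitrary weights. We include it because the continuity of $h$ is used throughout the article.

\begin{proof}[The proof of Lemma~\ref{L:gauge}]
Let $D$ be a bounded $p$-balanced domain, and suppose that it is taut. Then it is pseudoconvex \cite{Wu}. Hence so is the Hartogs domain
\[
 \{(z,t)\in\C^n\times\C\,:\,t\bullet z\in D\}=\{(z,t)\,:\,|t|\,h(z)<1\}.
\]
By Hartogs' theorem $\log h$ is plurisubharmonic, and therefore so is $h$. To see that $h$ is lower semicontinuous, let $z_k\to z$ and suppose that $h(z_k)<r$ for all $k$. The maps $t\mapsto(t/r)\bullet z_k$ belong to $\hol(\D,D)$ and send $0$ to $0$. By tautness, their limit $t\mapsto(t/r)\bullet z$ also maps $\D$ into $D$. Hence $h(z)\leq r$.
\smallskip

Conversely, let $h$ be continuous and plurisubharmonic. By Montel's theorem, any sequence in $\hol(\D,D)$ has a subsequence that converges to a holomorphic map $\varphi:\D\lrarw\C^n$ with $h\circ\varphi\leq1$. By the maximum principle, either $h\circ\varphi<1$ on $\D$ or $h\circ\varphi\equiv1$. In the first case the subsequence converges in $\hol(\D,D)$, and in the second it is compactly divergent.
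\end{proof}

\end{document}
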